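\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rX}{\widetilde{\mathcal{X}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rA}{\widetilde{\mathcal{A}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\de}{\partial}
\newcommand{\din}{\partial_{\mathrm{in}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\MU}{MU}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
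\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A $y$-ification of the Khovanov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $y$-ification of Khovanov homology is built from the homotopies that slide a dot along a link. It carries Sano's operator $e$, which is modelled on a generator of $\mathfrak{sl}_2$. We lift this structure to stable homotopy theory. The Khovanov spectrum is shown to be a module over a ring spectrum of moving dots, naturally with respect to concordances. For a knot, $e$ and its divided powers become self-maps of the reduced Khovanov spectrum, and it follows that $e$ commutes with the Steenrod operations. Over complex bordism we also lift the $y$-ified complex itself, together with the Batson--Seed link splitting isomorphism. The method is to glue the endomorphism spectra of the crossings along the edges of a diagram.
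\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov homology carries operators that come from moving a dot along the link, and these have recently become effective tools in knot concordance. This paper lifts them to the Khovanov stable homotopy type.

A dot on one side of a crossing is chain homotopic, up to sign, to a dot on the other side \cite{HN}. Batson and Seed \cite{BS} added these homotopies to the differential and obtained a spectral sequence from the homology of a link to that of the split union of its components. Gorsky and Hogancamp \cite{GH} organized the analogous deformation of triply graded homology as a complex over a polynomial ring, called the $y$-ification, and with Mellit \cite{GHM} they found an action of $\mathfrak{sl}_2$ on it. Sano \cite{Sa1,Sa2} constructed the $y$-ification of Khovanov homology with its operator $e$, and proved that $e$ commutes with the maps induced by knot concordances.

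A different refinement is the Khovanov spectrum of Lipshitz and Sarkar \cite{LS1}, which provides Steenrod operations \cite{LS2}. The recent proof that Khovanov homology obstructs sliceness of the Conway knot \cite{Con} uses $e$ and $\Sq^2$ side by side. It is suggested there that a spectrum refinement of the $y$-ified theory should carry more information than the Khovanov spectrum. To our knowledge no such refinement has been constructed, and this is the problem we address.

We write $\X(L)$ and $\rX(K)$ for the Spanier--Whitehead duals of the unreduced and reduced spectra of \cite{LS1}, so that their homology is Khovanov homology. By Koszul duality, the $y$-ification and the operator $e$ are encoded by an action of the Hochschild complex of $\Z[x]/(x^2)$,
\[
\mathsf H=\big(\Z[x]/(x^2)\big)[\xi]\langle\sigma\rangle,\qquad d\sigma=2x\xi,
\]
with one copy for each component. Here $\xi$ is an exterior generator of degree $1$ and $\sigma$ is a divided power generator of degree $2$. Our main result lifts this action with all of its higher coherences.

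\begin{theorem}\label{thm:main}
Let $L$ be an oriented link with $\ell$ components. There is a graded ring spectrum $\cA_L$, with $\cA_L\otimes\Z\simeq\mathsf H^{\otimes \ell}$, and an $\cA_L$-module structure on $\X(L)$. On the Khovanov complex, the generators $x,\xi,\sigma$ of the $i$-th factor act by the operators $x_i,\xi_i,u_i$ of Section \ref{sec:y}. Up to equivalence, the pair $(\cA_L,\X(L))$ is an invariant of $L$.
\end{theorem}

For knots, the same construction gives a lift of $e$ that involves no choices.

\begin{theorem}\label{thm:e}
Let $K$ be an oriented knot. For $k\geq1$ there are maps of spectra
\[
\be^{(k)}\colon\Sigma^{2k}\rX(K)\to\rX(K),
\]
lowering the quantum grading by $4k$, which induce the divided powers $e^{(k)}$ of $e=e^{(1)}$ on reduced Khovanov homology. They satisfy $\be^{(j)}\be^{(k)}\simeq\binom{j+k}{j}\be^{(j+k)}$, and their homotopy classes are invariants of $K$.
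\end{theorem}

\begin{corollary}\label{cor:steenrod}
On the reduced Khovanov homology of a knot, the operators $e^{(k)}$ commute with all stable cohomology operations. On the unreduced homology with coefficients in $\F_2$, the operator $e$ commutes with all Steenrod squares.
\end{corollary}

The difficulty is that these operators are chain maps only because of cancellations, which the Burnside functors underlying $\X(L)$ do not allow. Akhmechet, Krushkal and Willis \cite{AKW} met this problem when lifting the generators of $\mathfrak{sl}_2$ to the annular Khovanov spectrum. Their operators are signed sums over positions on a line, and neighboring terms cancel. They keep the position as a coordinate, join the cancelling terms by turnbacks, and show that the higher coherences then meet no obstruction.

In our setting the line is the link itself; see Section \ref{sec:illustration}. Since $e$ is a sum over pairs of positions, the codimension one Pontryagin--Thom argument of \cite{AKW} does not apply as it stands. Its role is played by Lemma \ref{lem:simple} and Lemma \ref{lem:sphere}. The first says that a crossing adds no topology to the space of positions. The second says that $k$ dots on a long knot contribute a single sphere $S^k$.

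Several ingredients have predecessors. The chain level algebra of Section \ref{sec:chain} is a version of the one in \cite{GHM}. The evaluation of tori in Section \ref{sec:ev} follows Lawson, Lipshitz and Sarkar \cite{LLS2}; see also \cite{HKK,DGLM}. The use of tangles with few endomorphisms goes back to Bar-Natan \cite{BN} and, for spectra, to \cite{LLS3}.

The new structure is natural with respect to concordances.

\begin{theorem}\label{thm:natural}
A concordance from $L_0$ to $L_1$, presented as a movie, induces an equivalence $\cA_{L_0}\simeq\cA_{L_1}$ and a map of modules $\X(L_0)\to\X(L_1)$ lifting the usual map on Khovanov homology. A concordance of knots, presented as a movie of long knots, induces a map $\rX(K_0)\to\rX(K_1)$ that commutes up to homotopy with every $\be^{(k)}$.
\end{theorem}

This combines the sliceness criteria coming from $e$ and from the Steenrod operations into one statement about spectra.

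\begin{corollary}\label{cor:slice}
If $K$ is smoothly slice, there are grading-preserving maps $f\colon\Sph\to\rX(K)$ and $g\colon\rX(K)\to\Sph$ with $gf\simeq\mathrm{id}$, $\be^{(k)}f\simeq0$ and $g\,\be^{(k)}\simeq0$ for all $k\geq 1$.
\end{corollary}

Finally we pass back through Koszul duality to the variables $y_i$. Let $\kk$ be a connective $E_\infty$-ring with $\pi_1\kk=\pi_3\kk=\pi_5\kk=0$. Examples are the complex bordism spectrum $\MU$ and the localized sphere $\Sph[1/6]$.

\begin{theorem}\label{thm:y}
There is a graded $\kk$-module $\X_y(L;\kk)$, an invariant of $L$, whose base change to $\pi_0\kk$ is the $y$-ified Khovanov complex. For $\kk=\MU$ the variables $y_i$ lift to self-maps. If $K_1,\dots,K_\ell$ are the components of $L$ and $\delta=\prod_{i<j}(y_i-y_j)$, then up to a shift of the quantum grading
\[
\X_y(L;\MU)[\delta^{-1}]\simeq\big(\X_y(K_1;\MU)\otimes_{\MU}\cdots\otimes_{\MU}\X_y(K_\ell;\MU)\big)[\delta^{-1}].
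\]
\end{theorem}

Two questions are left open. Theorem \ref{thm:main} holds over the sphere spectrum, but we do not prove Theorem \ref{thm:y} for $\kk=\Sph$: there is an obstruction in $\pi_2\Sph$ at each crossing, which we have not computed. Also, on the unreduced spectrum of a knot we lift $e$ as part of the module structure, and not as a self-map.

\section{Background and conventions}

\subsection{Khovanov homology and dots}
Let $\de$ be an even set of points on the boundary of a disk. We use Bar-Natan's category of flat tangles with boundary $\de$ and dotted cobordisms over $\Z$ \cite[Section 11.2]{BN}. A sphere is $0$, a dotted sphere is $1$, two dots on a component give $0$, and neck-cutting holds. Each morphism group is free, with a basis of unions of disks carrying at most one dot each.

Differentials have degree $-1$, so our degree is minus the usual homological grading. We call $-q/2$ the \emph{weight}, where $q$ is the quantum grading. A dot has weight $1$.

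All diagrams are oriented. A \emph{vertex} is a crossing or a marked point, and we assume that every component contains a vertex. The vertices cut the diagram into \emph{edges}. A \emph{passage} is a strand at a vertex, so a crossing has two passages and a marked point has one. Write $X_a$ for the dot on an edge $a$, and $C(D)$ for the complex of a diagram $D$.

The complex of a crossing $c$ is given by the saddle between its two resolutions. The reverse saddle is an endomorphism $\chi_c$ of degree $1$ and weight $1$. If $a,a'$ are the two ends of either passage at $c$, then
\[
[d,\chi_c]=X_a+X_{a'},\qquad (X_a-X_{a'})\chi_c=0,\qquad\chi_c^2=0.
\]

Shade the diagram in checkerboard fashion; for a link, leave the unbounded region white. Let $\epsilon(a)=1$ if the region to the left of $a$ is shaded and $\epsilon(a)=-1$ otherwise, and put $x_a=\epsilon(a)X_a$. Let $p$ be a passage with incoming edge $a$ and outgoing edge $a'$. Put $\xi_p=\epsilon(a')\chi_c$ if $p$ lies at a crossing $c$, and $\xi_p=0$ if $p$ lies at a marked point. Then
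\begin{equation}\label{eq:slide}
[d,\xi_p]=x_{a'}-x_a,\qquad(x_{a'}+x_a)\xi_p=0.
\end{equation}
The $\xi_p$ anticommute, square to zero, and commute with the dots. The two outgoing edges at a crossing have opposite signs, so the two operators $\xi_p$ at a crossing are negatives of each other.

\subsection{The $y$-ification and the operator $e$}\label{sec:y}
Choose an edge on each component $K_i$ of a link, and let $x_i$ be the signed dot on it. Order the passages of $K_i$ along the orientation, starting from this edge, and set
\[
\xi_i=\sum_p\xi_p,\qquad u_i=\sum_{p>p'}\xi_p\xi_{p'}.
\]
Then $[d,\xi_i]=0$ and $[d,u_i]=2x_i\xi_i$; see \eqref{eq:dsigma}. The \emph{$y$-ified complex} is
\[
C_y(D)=\Big(C(D)[y_1,\dots,y_\ell],\ d+\sum_iy_i\xi_i\Big),
\]
where $y_i$ has degree $-2$ and weight $-1$. It has a chain endomorphism $\sum_i(u_i+2x_i\,\de/\de y_i)$. Up to sign conventions, these are the constructions of \cite{BS,GHM,Sa1}.

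For a knot, $\xi_1=0$, so $e=u_1$ is a chain map on $C(D)$ and on the reduced complex $C(D)/x_1C(D)$. Its divided power $e^{(k)}$ is the sum of all products of $k$ distinct terms $\xi_p\xi_{p'}$ of $u_1$.

\subsection{Graded spectra}
All spectra are graded by weight, and $\otimes$ denotes the smash product. We work in $\infty$-categories, following \cite{Lu}. Let $A$ be the suspension spectrum of the pointed commutative monoid $\{*,1,X\}$ with $X^2=*$. It is an $E_\infty$-ring with homology $A_\Z=\Z[X]/(X^2)$. For a finite set $S$, let $A^S$ be the tensor product of copies of $A$ indexed by $S$.

For an $E_\infty$-ring $R$, an \emph{$R$-linear category} is a presentable stable $\infty$-category with an action of $\Mod_R$. Two compact objects have a mapping $R$-module $\Map(N,N')$, and $\End(N)$ is an associative $R$-algebra. These commute with tensor products of categories and with base change \cite[Section 4.8]{Lu}.

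We apply the Hurewicz and Whitehead theorems one weight at a time. A homology isomorphism between bounded below spectra is an equivalence. A bounded below spectrum whose homology is free and concentrated in degree $k$ is a wedge of $k$-spheres, and has $\pi_k=H_k$.

\subsection{Hochschild complexes}
For a space $Y$, let $\HH(Y)$ be the tensor of $\Z[x]/(x^2)$ with $Y$ in $E_\infty$-algebras over $\Z$. The functor $\HH$ is homotopy invariant, sends a point to $\Z[x]/(x^2)$, and sends homotopy pushouts to derived tensor products.

Let $B=\Z[x,x']/(x^2,x'^2)$. The $2$-periodic free resolution of the $B$-algebra $\Z[x]/(x^2)$ is the Tate algebra
\begin{equation}\label{eq:tate}
\mathsf T=B[\xi]\langle\sigma\rangle,\qquad d\xi=x'-x,\qquad d\sigma^{(k)}=(x'+x)\,\xi\,\sigma^{(k-1)}.
\end{equation}
Here $\xi$ has degree and weight $1$, and $\sigma^{(k)}$ has degree and weight $2k$. Setting $x'=x$ gives $\HH(S^1)\simeq\mathsf H$.

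\section{Khovanov spectra with dots}

We need a version of the tangle invariants of \cite{LLS2} that is linear over the dots, so we construct it directly.

\subsection{Evaluating closed surfaces}\label{sec:ev}
To a closed dotted surface $\Sigma\subset S^3$ we assign a finite set $\ev(\Sigma)$, a product over the components of $\Sigma$. A sphere with one dot is assigned a point. An undotted torus is assigned the two-element set defined below. Every other component is assigned the empty set. Thus the cardinality of $\ev(\Sigma)$ is the value of Khovanov's TQFT.

A torus $\Theta$ divides $S^3$ into regions $V_1,V_2$. The kernels of the maps $H_1(\Theta)\to H_1(V_i)$ are complementary infinite cyclic summands. Let $\ev(\Theta)$ be the set of pairs $(a_1,a_2)$ of generators of these kernels with $a_1\cdot a_2=1$, where $\Theta$ is oriented as $\de V_1$. This does not depend on the numbering of the regions. The kernels are the two radicals of the Seifert form. Hence two tori that share a subsurface, with complementary disks in each, have canonically the same evaluation.

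Let $\Delta$ be an embedded disk with $\Delta\cap\Sigma=\de\Delta$. For a co-orientation $o$ of $\Delta$, let $\Sigma_{\Delta,o}$ be the result of surgery along $\Delta$, with a new dot on the copy of $\Delta$ to which $o$ points.

\begin{lemma}\label{lem:neck}
There are bijections $\ev(\Sigma)\cong\coprod_o\ev(\Sigma_{\Delta,o})$, natural under isotopy. The bijections for two disjoint disks commute.
\end{lemma}

\begin{proof}
Only the component containing $\de\Delta$ is involved. The cardinalities agree by the neck-cutting relation, so the bijection is forced unless this component is an undotted torus $\Theta$.

If $\de\Delta$ is inessential in $\Theta$, exactly one $o$ contributes. It gives a dotted sphere and a torus with canonically the same evaluation as $\Theta$. If $\de\Delta$ is essential and $\Delta\subset V_i$, then $[\de\Delta]=\pm a_i$. An element of $\ev(\Theta)$ therefore orients $\Delta$, and so co-orients it. We send the element to the unique point of the corresponding summand.

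Commutativity has to be checked only when both boundaries lie on one undotted torus. If either is inessential, cutting along it changes neither the pair $(a_1,a_2)$ nor the rule for the other disk. If both are essential, they are parallel, so the two disks lie in the same $V_i$. An element of $\ev(\Theta)$ orients the two curves homologously, so the two co-orientations point the same way around $\Theta$. They place one dot on each of the two resulting spheres. In either order, the first cut selects one of these co-orientations and the second cut is forced to select the other.
\end{proof}

Let $V\subset S^3$ be a ball whose boundary meets $\Sigma$ transversely in a $1$-manifold $Z$. A \emph{labeling} is a function $b\colon\pi_0Z\to\{0,1\}$. Let $W_b\subset V$ consist of disjoint disks bounded by $Z$, with $b$ dots. Let $W_b^*$ consist of such disks in the complementary ball, with $1-b$ dots. For a dotted surface $\Sigma'\subset V$ bounded by $Z$, put
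\[
[\Sigma']_b=\ev(\Sigma'\cup W_b^*).
\]
This does not depend on the choice of disks. Note that $[W_{b'}]_b$ is a point if $b=b'$ and is empty otherwise.

\begin{lemma}\label{lem:glue}
There are bijections
\[
\ev(\Sigma)\cong\coprod_b\ev\big((\Sigma\setminus V)\cup W_b\big)\times[\Sigma\cap V]_b,
\]
natural under isotopy. The bijections for two balls with disjoint boundaries commute.
\end{lemma}

\begin{proof}
Cut the circles of $Z$ one at a time, each along an innermost disk in $\de V$. If at least two circles remain, distinct innermost disks are disjoint, and the corresponding cuts commute. If one circle remains, it separates its component, and its two disks give the same bijection. By induction the result does not depend on the choices. Cuts along disjoint spheres commute by Lemma \ref{lem:neck}.
\end{proof}

Consequently a collection of bijections $[\Sigma']_b\cong[\Sigma'']_b$ induces a bijection between the evaluations of any two closed surfaces that differ by replacing $\Sigma'$ with $\Sigma''$ in $V$. We call this \emph{substitution}. Substitutions in disjoint balls commute, and a substitution in a ball lying inside a larger ball may be performed in two stages. The same holds for finite families of surfaces, whose evaluation is defined as a disjoint union.

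\subsection{The category of flat tangles}
Define a $(2,1)$-category $\fB(\de)$ as follows.
\begin{itemize}
\item Objects are formal finite direct sums of flat tangles with boundary $\de$, with weight shifts.
\item A $1$-morphism is a matrix of finite families of dotted cobordisms in $D^2\times[0,1]$, of the weights prescribed by the shifts. We record only the number of dots on each component, and we discard cobordisms that have two dots on a component.
\item A $2$-morphism between entries $(\Sigma_i)$ and $(\Sigma'_j)$ is a collection of bijections $\coprod_i[\Sigma_i]_b\cong\coprod_j[\Sigma'_j]_b$, one for each labeling $b$.
\end{itemize}
Composition is stacking on $1$-morphisms and substitution on $2$-morphisms. It is functorial and associative on $2$-morphisms by the two properties of substitution. The associators and unitors come from reindexing families and reparametrizing the height. They are coherent because reparametrizations form a convex set.

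The category $\fB(\de)$ is semiadditive. Since $[W_{b'}]_b$ is the identity matrix, the groupoid of morphisms between two flat tangles is equivalent to the groupoid of finite sets over the set of labelings of the appropriate weight.

\begin{proposition}\label{prop:K}
There are $A^\de$-linear categories $\cK(\de)$, compactly generated by the flat tangles, with the following properties.
\begin{enumerate}
\item The mapping spectra between flat tangles are finite wedges of $0$-spheres, and their homology is Bar-Natan's category.
\item Consider a planar arc diagram with outer boundary points $\de_0$, inner boundary points $\din=\de_1\sqcup\dots\sqcup\de_r$, and set of arcs $E$. It induces an $A^{\de_0}$-linear functor
\[
\Phi\colon\big(\cK(\de_1)\otimes\dots\otimes\cK(\de_r)\big)\otimes_{A^{\din}}\Mod_{A^E}\longrightarrow\cK(\de_0),
\]
which lifts planar composition and sends the generators of $A^E$ to the dots on the arcs. These functors are compatible with any nesting of planar arc diagrams that does not create a closed arc.
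\item $\cK(\varnothing)$ is the category of graded spectra. If $\de$ has two points, then $\cK(\de)\simeq\Mod_A$, and $A^\de$ acts through the multiplication $A^\de\to A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cK(\de)$ be the category of functors from $\fB(\de)^{\mathrm{op}}$ to spectra that preserve finite sums. The mapping spectrum between two representable objects is the group completion of their groupoid of morphisms. By the Barratt--Priddy--Quillen theorem it is a wedge of spheres indexed by labelings. Composition is given on homology by counting evaluations, which proves (1).

For a finite set $S$, let $\mathfrak a_S$ be the pointed symmetric monoidal category whose nonzero objects are the weights and wh ose nonzero morphisms are the square-free monomials in $S$. Its pointed presheaves of spectra form $\Mod_{A^S}$. Shifting weights and adding dots along the vertical boundary lines is a strict action of $\mathfrak a_\de$ on $\fB(\de)$.

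Planar composition, together with dots on the sheets over the arcs, defines a functor
\[
\fB(\de_1)\times\dots\times\fB(\de_r)\times\mathfrak a_E\to\fB(\de_0).
\]
On $2$-morphisms it is given by substitution in $r$ disjoint balls. It preserves sums in the first $r$ variables and zero in the last. It is strictly balanced over $\mathfrak a_{\din}$ and strictly linear over $\mathfrak a_{\de_0}$, because a dot on a boundary line and a dot on the adjacent sheet lie on the same component. Nesting is compatible with these functors, by substitution in two stages.

Passage to presheaves of spectra is symmetric monoidal and preserves colimits \cite[Section 4.8]{Lu}. It therefore turns these actions into linear structures, and these balanced functors into the functors $\Phi$. If nesting creates no closed arc, each new arc is a chain of old ones. The relative tensor product of the corresponding copies of $A$ is then $A$. This proves (2).

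For (3), a $1$-morphism is determined up to isomorphism by the cardinalities of its evaluations. So the usual maps identify a circle with a sum of two shifted empty tangles. Hence $\cK(\varnothing)$ is generated by the empty tangle, with endomorphisms $\Sph$. If $\de$ has two points, $\cK(\de)$ is generated by the arc, with endomorphisms $A$. In this case the two boundary lines of any cobordism lie on the same component.
\end{proof}

\subsection{The spectrum of a tangle}
For a crossing $v$, let $\br v$ be the fiber of the saddle map between its resolutions, with the usual grading shifts. For a marked point, let $\br v$ be the arc. A tangle diagram $D$ is a planar composition of its vertices, and we put
\[
\br D=\Phi\Big(\bigotimes_v\br v\Big)\in\cK(\de D).
\]
By Proposition \ref{prop:K}(1), $\Map(\br D,\br{D'})$ is a finite spectrum whose chain complex is Bar-Natan's complex of morphisms from $C(D)$ to $C(D')$.

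\begin{proposition}
For a link diagram $D$, the spectrum $\br D$ is $\X(L)$. For a diagram $D$ of a long knot, $\Sph\otimes_A\br D$ is $\rX(K)$.
\end{proposition}

\begin{proof}
The category $\fB(\varnothing)$ is the graded Burnside category, and $\br D$ is the total fiber of a cube in it. The vertices and edges of this cube are the Khovanov generators and the Khovanov correspondences. The bijection on a square face is forced except in a ladybug configuration, where it passes through the evaluation of a torus.

There are two possible bijections for a ladybug, the left and right matchings of \cite[Section 5.4]{LS1}. Our rule is invariant under isotopies of $S^2$, so it gives the same one of the two for every ladybug. Both conventions yield the same spectrum \cite[Proposition 6.5]{LS1}. Thus our cube is the transpose of the Burnside functor of \cite{LLS1}, which realizes the spectrum of \cite{LS1}, and transposition corresponds to duality.

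For a long knot, each vertex of the cube is a free $A$-module. Applying $\Sph\otimes_A-$ retains the generators in which the marked strand is labeled $1$. This is the reduced functor.
\end{proof}

Call a tangle \emph{simple} if, as an unoriented tangle, it is isotopic to a braid for some division of its endpoints into a top and a bottom. Vertices are simple, and so are the tangles on both sides of each Reidemeister move.

\begin{lemma}\label{lem:simple}
Let $T,T'$ be diagrams of the same simple tangle with $m$ strands. Then $\Map(\br T,\br{T'})$ is a wedge of $0$-spheres. Its $\pi_0$ is free of rank one over $A_\Z^{\otimes m}$, acting by one dot on each strand. It is generated by an equivalence that lifts Bar-Natan's homotopy equivalence.
\end{lemma}

\begin{proof}
On the chain level, stacking a braid at the bottom is an equivalence of homotopy categories, by Reidemeister invariance \cite{BN}. It commutes with the dots at the top endpoints. So the homology of $\Map(\br T,\br{T'})$ is that of the endomorphisms of $m$ parallel arcs, which is $A_\Z^{\otimes m}$ in degree $0$. Hence the mapping spectrum is a wedge of $0$-spheres, and $\pi_0=H_0$. Bar-Natan's equivalence and its inverse therefore lift, and the lifts are mutually inverse.
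\end{proof}

\section{New features: cancellations along the link}\label{sec:illustration}

This section is informal and is not used in the proofs.

Let $a$ be an edge running from a passage $p$ to a passage $p'$. By \eqref{eq:slide}, the dot $x_a$ appears with a positive sign in $[d,\xi_p]$ and with a negative sign in $[d,\xi_{p'}]$. So $\xi_i$ is a chain map only because flow lines that originate at different crossings cancel. In \cite{AKW} the same thing happens between neighboring essential circles, and the two cancelling flow lines are joined by a turnback in an auxiliary interval. Here the interval is the edge $a$, and the turnback is the path of a dot from $p$ to $p'$.

For the operator $e$, two dots move along a long knot. Their positions $t'\leq t$ form a triangle, and the terms $\xi_p\xi_{p'}$ record the positions at which both dots are passing through crossings. On the boundary of the triangle, either the dots meet or one of them reaches an end of the knot. In the reduced theory both events give zero, so the space of positions is a $2$-sphere. Dots on a line cannot pass each other without meeting. Hence $k$ dots give a $k$-simplex modulo its boundary.

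These families must also be made coherent with the faces of the cube of resolutions, in all dimensions. We do not choose the required fillings one at a time. At each crossing we take the entire endomorphism spectrum, which contains all of them. By Lemma \ref{lem:simple}, it is no larger than the spectrum of dots on two strands.

\section{Constructing the ring spectrum}

\subsection{Definition and locality}

\begin{definition}
Let $D$ be a tangle diagram with set of edges $E$, and let $\din$ be the set of ends of passages. Define
\[
\cA_D=\Big(\bigotimes_v\End\br v\Big)\otimes_{A^{\din}}A^E.
\]
\end{definition}

By Lemma \ref{lem:simple}, this is a connective associative algebra over $A^E$. It is the endomorphism algebra of the object $\bigotimes_v\br v$ in the source of $\Phi$. Thus $\Phi$ gives a map of $A^{\de D}$-algebras
\begin{equation}\label{eq:action}
\cA_D\to\End\br D.
\end{equation}
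For a link diagram, this is the module structure of Theorem \ref{thm:main}.

Suppose that $D$ and $D'$ agree outside a disk, which they meet in tangles $T$ and $T'$ with boundary $\de$. Add marked points if necessary, so that every component of $T$ and $T'$ contains a vertex. Let $\cA^\circ$ be the $A^\de$-algebra defined as above from the vertices and edges outside the disk. Proposition \ref{prop:K}(2) gives $\cA_D\simeq\cA^\circ\otimes_{A^\de}\cA_T$, and it gives maps
\begin{equation}\label{eq:local}
\cA^\circ\otimes_{A^\de}\Map(\br T,\br{T'})\to\Map(\br D,\br{D'})
\end{equation}
that are compatible with composition and with \eqref{eq:action}. Adding a marked point changes neither $\cA_D$ nor its action, since $A\otimes_AA\simeq A$.

\subsection{The action on the Khovanov complex}\label{sec:chain}
Let $\mathsf T_D$ be the commutative dg algebra obtained from $A_\Z^{\otimes E}$ by adjoining generators $\xi_p$ and $\sigma_p$ for each passage $p$. The differential is given by \eqref{eq:tate}, where $x$ and $x'$ are the signed dots on the incoming and outgoing edges of $p$.

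\begin{proposition}\label{prop:chain}
We have $\cA_D\otimes\Z\simeq\mathsf T_D\simeq\HH(L)$, where $L$ is the underlying $1$-manifold of $D$. The action on $C(D)$ sends $x_a$ and $\xi_p$ to the operators with the same names, and sends $\sigma_p^{(k)}$ to zero for $k\geq 1$.
\end{proposition}

\begin{proof}
Let $v$ be a vertex. By \eqref{eq:slide} and the relations following it, these formulas define a map of dg algebras from $\mathsf T_v$ to the endomorphisms of $C(v)$. It is linear over the dots at the ends of $v$. By \eqref{eq:tate} and Lemma \ref{lem:simple}, both sides have homology $A_\Z^{\otimes m}$, generated by the dots, where $m$ is the number of passages. So the map is a quasi-isomorphism.

Each $\mathsf T_v$ is free over the algebra of dots at its ends. The derived tensor product defining $\cA_D\otimes\Z$ is therefore the ordinary one, which is $\mathsf T_D$. Finally, $\mathsf T_v$ is $\HH$ of the passages at $v$, as an algebra over $\HH$ of their ends, and $\HH$ takes the gluing of passages along edges to the same tensor product.
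\end{proof}

Consider a strand with passages $1,\dots,N$, and write $z_0,\dots,z_N$ for the signed dots on its successive edges. In $\mathsf T_D$ put
\[
\xi=\sum_p\xi_p,\qquad\sigma=\sum_p\sigma_p+\sum_{p>p'}\xi_p\xi_{p'}.
\]
The sums telescope:
\[
d\sum_{p>p'}\xi_p\xi_{p'}=\sum_p\big((z_N-z_p)-(z_{p-1}-z_0)\big)\xi_p.
\]
Hence
\begin{equation}\label{eq:dsigma}
d\xi=z_N-z_0,\qquad d\sigma=(z_N+z_0)\,\xi.
\end{equation}
Using the divided powers of $\mathsf T_D$, we obtain a map from $\mathsf T$ to the tensor factor of $\mathsf T_D$ belonging to the strand. Both are free resolutions of $\Z[x]/(x^2)$ over $B$, so this map is a quasi-isomorphism.

Closing the strand sets $z_N=z_0$. For a link we get a quasi-isomorphism $\mathsf H^{\otimes\ell}\to\mathsf T_D$, under which $x,\xi,\sigma$ in the $i$-th factor act by $x_i,\xi_i,u_i$. This proves Theorem \ref{thm:main} except for invariance, which is established in Section \ref{sec:invariance}.

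\section{Lifting the operator $e$}\label{sec:e}

Let $D$ be a diagram of a long knot, shaded so that its first and last edges have sign $+1$. By Proposition \ref{prop:K}(3), the functor $\Sph\otimes_A-$ on $\cK(\de D)$ is linear over $A\otimes A$, which acts on its target through the augmentation. Thus \eqref{eq:action} induces a map of ring spectra
\begin{equation}\label{eq:reduced}
\rA_D:=\Sph\otimes_{A\otimes A}\cA_D\longrightarrow\End\rX(K).
\end{equation}

\begin{lemma}\label{lem:sphere}
For each integer $k\geq0$, the weight $k$ part of $\rA_D$ is the sphere $S^k$.
\end{lemma}

\begin{proof}
The spectrum $\rA_D$ is connective. By Section \ref{sec:chain}, its chain complex is $\Z\otimes_B\mathsf T=\Z[\xi]\langle\sigma\rangle$, with zero differential. In weight $k$ this has a single generator, of degree $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:e}, except for invariance]
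By Lemma \ref{lem:sphere}, the homology class $\sigma^{(k)}$ has a unique lift to $\pi_{2k}$ of the weight $2k$ part of $\rA_D$. Let $\be^{(k)}$ be its image under \eqref{eq:reduced}. By Proposition \ref{prop:chain}, it induces $e^{(k)}$. The relation $\sigma^{(j)}\sigma^{(k)}=\binom{j+k}{j}\sigma^{(j+k)}$ holds in homology, and so it holds in homotopy by the same lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:steenrod}]
The reduced statement holds because $e^{(k)}$ is induced by a map of spectra.

Now let $D$ be a closed knot diagram. The weight $2$ part of $\mathsf H$ has basis $\sigma,x\xi$, with $d\sigma=2x\xi$. So the weight $2$ part $M$ of $\cA_D$ is a mod $2$ Moore spectrum. For a finite spectrum, identify mod $2$ homology with the cohomology of the dual. Then $\Sq^1\sigma=x\xi$, and the higher squares of $\sigma$ vanish. The Cartan formula for the action $M\otimes\X(K)\to\X(K)$ gives
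\[
\Sq^k(\sigma\cdot z)=\sigma\cdot\Sq^kz+x\xi\cdot\Sq^{k-1}z.
\]
For a knot, $\xi$ acts on the Khovanov complex by zero, and $\sigma$ acts by $e$.
\end{proof}

\section{The $y$-ified spectrum and link splitting}\label{sec:ysp}

\subsection{Polynomial dots}
The $y$-ified complex uses the sliding of $x$, but not the relation $x^2=0$. So let $P=\Sigma^\infty_+\mathbb N$ be the polynomial $E_\infty$-ring on a generator $x$ of weight $1$. The ring $A$ is the trivial square-zero extension of $\Sph$ by a sphere of weight $1$, so it has an automorphism $X\mapsto-X$. Each edge $a$ therefore determines an $E_\infty$-map $P\to A$ with $x\mapsto\epsilon(a)X$.

For a diagram $D$, let $\cP_D$ be the tensor of $P$ with the underlying $1$-manifold, in $E_\infty$-rings. It is given by the formula that defines $\cA_D$, with $A$ replaced by $P$ and with $\End\br v$ replaced by one copy of $P$ for each passage at $v$.

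Let $T$ be a diagram of a simple tangle with $m$ strands. Put $Q=P^{\de T}$ and $Q'=\cP_T\simeq P^{\otimes m}$. A \emph{straightening} of $T$ over $\kk$ is a map of associative $\kk\otimes Q$-algebras
\[
\kk\otimes Q'\to\kk\otimes\End\br T.
\]

\begin{lemma}\label{lem:straight}
Let $\kk$ be as in Theorem \ref{thm:y}, and let $m\leq3$. Then $T$ has a straightening over $\kk$, and it is unique up to homotopy.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:simple}, $R=\End\br T$ lies in weights $0,\dots,m$. Its weight $0$ part is $\Sph$, and each weight $w$ part $R_w$ is a wedge of $0$-spheres. We construct the map through the weight truncations of $R$. There is a unique map to $R_{\leq0}$. For $w\geq 1$, the map $R_{\leq w}\to R_{\leq w-1}$ is a square-zero extension by $R_w$, on which all positive weights act trivially.

Lifts along this extension are governed by bimodule maps out of
\[
I=\operatorname{fib}(Q'\otimes_QQ'\to Q'),
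\]
see \cite[Sections 7.3.5 and 7.4.1]{Lu}. The ring $Q'\otimes_QQ'$ has homology $\Z[x_1,\dots,x_m][\xi_1,\dots,\xi_m]$. So $\Sph\otimes_{Q'\otimes_QQ'}Q'$ has the homology of a divided power algebra on $m$ classes of degree $2$ and weight $1$. It follows that the weight $w$ part of $\Sph\otimes_{Q'\otimes_QQ'}I$ is a finite wedge of $(2w-1)$-spheres.

Over any connective base $\kk$, then, the obstruction to lifting lies in a sum of copies of $\pi_{2w-2}\kk$. The set of lifts up to homotopy, if nonempty, is a torsor over a sum of copies of $\pi_{2w-1}\kk$. For $\kk$ as in the statement and $w\leq3$ the latter groups vanish, which proves uniqueness.

For existence, first let $T$ be a vertex, so that $m\leq2$, and work over $\Sph$. The obstruction for $w=1$ lies in a sum of copies of $\pi_0\Sph=\Z$. It vanishes because it vanishes over $\Z$, by \eqref{eq:slide}. The obstruction for $w=2$ lies in a sum of copies of $\pi_2\Sph=\{0,\eta^2\}$. It maps to zero over $\kk$, since $\pi_1\kk=0$. For a general $T$, take the tensor product of straightenings of its vertices.
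\end{proof}

For a link diagram $D$, straightenings of the vertices give a ring map $\kk\otimes\cP_D\to\kk\otimes\cA_D$. Collapsing each component to a point gives an $E_\infty$-map $\cP_D\to P^{\otimes\ell}$.

\begin{definition}
$\X_y(D;\kk)=\Map_{\cP_D}\big(P^{\otimes\ell},\ \kk\otimes\br D\big)$.
\end{definition}

\begin{proposition}\label{prop:y}
The $\kk$-module $\X_y(D;\kk)$ is a link invariant, and its base change to $\pi_0\kk$ is $C_y(D)\otimes\pi_0\kk$.
\end{proposition}

\begin{proof}
The homology of $\Sph\otimes_{\cP_D}P^{\otimes\ell}$ is a divided power algebra on $\ell$ classes of degree $2$ and weight $1$. So $P^{\otimes\ell}$ is built from free $\cP_D$-modules, one of dimension $2|\alpha|$ and weight $|\alpha|$ for each $\alpha\in\mathbb N^\ell$. This filters $\X_y(D;\kk)$, with quotients
\begin{equation}\label{eq:quotients}
\Sigma^{-2|\alpha|}\,\kk\otimes\br D,\quad\text{with weights lowered by }|\alpha|.
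\end{equation}
The filtration is finite in each weight, so the definition commutes with base change.

Over $\pi_0\kk$, Lemma \ref{lem:straight} lets us use the straightenings given by the operators $\xi_p$. Then $\cP_D$ is modelled by the polynomial algebra on the $x_a$ with the exterior generators $\xi_p$ adjoined. The module $P^{\otimes\ell}$ is resolved by adjoining divided power variables that kill the cycles $\xi_i$. The complex of maps from this resolution to $C(D)$ is $C_y(D)$.

For invariance, let $D$ and $D'$ differ by a Reidemeister move from $T$ to $T'$. Lemma \ref{lem:simple} gives an equivalence $\br T\simeq\br{T'}$. By Lemma \ref{lem:straight}, it matches the straightenings that come from the vertices of $T$ and of $T'$. So it is an equivalence of $Q'$-modules in $\kk\otimes\cK(\de)$. Let $\cP^\circ$ be the analogue of $\cA^\circ$. Gluing in the outside as in \eqref{eq:local} gives an equivalence $\kk\otimes\br D\simeq\kk\otimes\br{D'}$ of modules over
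\[
\cP_D\simeq\cP^\circ\otimes_QQ'\simeq\cP_{D'},
\]
and these identifications respect the maps to $P^{\otimes\ell}$. The same argument with $T=T'$ a vertex shows independence of the straightenings.
\end{proof}

\subsection{Crossing changes}
Now take $\kk=\MU$. For a single circle, the filtration above, applied to the endomorphisms of the module $\MU\otimes P$, has quotients with even homotopy groups. So the class $y$ lifts to an endomorphism of degree $-2$ and weight $-1$. Fix such a lift. We obtain self-maps $y_i$ of $\Map_{\cP_D}(P^{\otimes\ell},N)$, natural in the $\MU\otimes\cP_D$-module $N$. We write $[\delta^{-1}]$ for the mapping telescope of $\delta=\prod_{i<j}(y_i-y_j)$.

\begin{lemma}\label{lem:change}
Let $D_+$ and $D_-$ differ by changing a crossing between distinct components. Then $\X_y(D_+;\MU)[\delta^{-1}]\simeq\X_y(D_-;\MU)[\delta^{-1}]$, up to a shift of weight.
\end{lemma}

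\begin{proof}
Let $T_\pm$ be the two crossings. They have the same $Q$ and $Q'$. The spectrum of $Q'$-linear maps between them is
\begin{equation}\label{eq:linearmaps}
\Map_{Q'\otimes_QQ'}\big(Q',\ \MU\otimes\Map(\br{T_+},\br{T_-})\big).
\end{equation}
The homology of $\Map(\br{T_+},\br{T_-})$ is the Khovanov homology of a Hopf link, which is free and lies in even degrees. As in Proposition \ref{prop:y}, the module \eqref{eq:linearmaps} is therefore built, in each weight, from finitely many even suspensions of $\MU$. So its homotopy groups surject onto those of its base change to $\Z$. That base change is the complex of $\Z[y_1,y_2]$-linear maps between the two $y$-ified crossings, where $y_1,y_2$ belong to the two passages.

Let $\iota_0$ be the oriented resolution and $\iota_1$ the other one, with saddles $s\colon\iota_0\to\iota_1$ and $s^*\colon\iota_1\to\iota_0$. For a suitable sign in $t=\pm(y_1-y_2)$, the operator $d+y_1\xi_1+y_2\xi_2$ has components $s$ and $ts^*$ for $T_+$, and components $ts$ and $s^*$ for $T_-$. The map $\psi$ that is the identity on $\iota_0$ and multiplication by $t$ on $\iota_1$ commutes with these operators. Lift $\psi$ to a $Q'$-linear map over $\MU$, and glue in the outside. The result is a map of modules, and it induces
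\[
\Psi\colon\X_y(D_+;\MU)\to\X_y(D_-;\MU).
\]
Over $\Z$, the map $\Psi$ is given by the formula for $\psi$, with $y_1,y_2$ replaced by the variables of the two components. So it becomes an isomorphism when $\delta$ is inverted.

By \eqref{eq:quotients}, the weight $w$ part of $\X_y(D_\pm;\MU)$ is $(2w-c)$-connective, for a constant $c$. The degree of $\delta$ is twice its weight, so the same bound holds for the telescopes. The cofiber of $\Psi[\delta^{-1}]$ is thus bounded below in each weight and vanishes after base change to $\Z$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:y}]
The first statement is Proposition \ref{prop:y}. Crossing changes between distinct components turn $L$ into the split union of its components. For a split diagram, the ring $\cP_D$, its action on $\MU\otimes\br D$, and its map to $P^{\otimes\ell}$ are all tensor products over the components. By the finiteness of \eqref{eq:quotients} in each weight, so is $\X_y(D;\MU)$. Now apply Lemma \ref{lem:change}.
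\end{proof}

\section{Invariance and naturality with respect to concordances}\label{sec:invariance}

We treat isotopies and concordances together, by allowing dots to move over a cobordism. In this section, diagrams represent either links or tangles with two endpoints.

\begin{proposition}\label{prop:bimodule}
Let $\Sigma$ be an oriented cobordism presented by a movie from $D_0$ to $D_1$. There is a connective $(\cA_{D_1},\cA_{D_0})$-bimodule $\cM$ over $A^{\de D_0}$, with an element $1\in\pi_0\cM$, and a bimodule map
\[
\cM\to\Map(\br{D_0},\br{D_1})
\]
(shifting the weight). The image of $1$ lifts the usual cobordism map. Moreover $\cM\otimes\Z\simeq\HH(\Sigma)$ as a bimodule over $\HH$ of the two ends of $\Sigma$, and $1$ corresponds to the unit.
\end{proposition}

\begin{proof}
First let the movie be a single Reidemeister move, birth, death or saddle, which replaces a tangle $T$ by $T'$. The local cobordism $\Sigma'$ is a disjoint union of disks.

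We claim that $\Map(\br T,\br{T'})$ is a wedge of $0$-spheres, and that its $\pi_0$ is freely generated over $A_\Z^{\otimes\pi_0\Sigma'}$ by a lift $f$ of the usual map. For Reidemeister moves this is Lemma \ref{lem:simple}. For the other moves it is Proposition \ref{prop:K}(1).

The signed dots at all ends of a component of $\Sigma'$ act on $f$ in the same way. For Reidemeister moves this follows from \eqref{eq:slide}. For a saddle, the two arcs are oppositely oriented along a common region, so they have the same sign. A discrete bimodule over connective rings is determined by the action of $\pi_0$. Hence $\Map(\br T,\br{T'})\otimes\Z\simeq\HH(\Sigma')$ as a bimodule.

Put $\cM=\cA^\circ\otimes_{A^\de}\Map(\br T,\br{T'})$, with distinguished element $1\otimes f$. The bimodule map is \eqref{eq:local}. By Proposition \ref{prop:chain}, $\cM\otimes\Z$ is $\HH$ of the union of $\Sigma'$ with the outside strands, and this union is homotopy equivalent to $\Sigma$.

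For a general movie, tensor these bimodules over the rings of the intermediate diagrams, and compose the maps. The functor $\HH$ takes the gluing of cobordisms to this tensor product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:natural}]
Let $\Sigma$ be a concordance. Both ends include into $\Sigma$ by homotopy equivalences. So the maps
\begin{equation}\label{eq:units}
\cA_{D_0}\longrightarrow\cM\longleftarrow\cA_{D_1}
\end{equation}
given by acting on $1$ are homology isomorphisms between connective spectra, and hence are equivalences. The left action on $\cM$ then gives an equivalence of ring spectra $\cA_{D_1}\to\End_{\cA_{D_0}}(\cM)\simeq\cA_{D_0}$. The bimodule map of Proposition \ref{prop:bimodule} is adjoint to an $\cA_{D_1}$-linear map
\[
\br{D_0}\simeq\cM\otimes_{\cA_{D_0}}\br{D_0}\to\br{D_1}.
\]
This proves the first statement.

For long knots, $\Sigma$ is a disk. After tensoring with $\Z$, both maps in \eqref{eq:units} are the identity of the $B$-module $\Z[x]/(x^2)$. Apply $\Sph\otimes_{A\otimes A}-$. We get equivalences $\rA_{D_0}\to\widetilde\cM\leftarrow\rA_{D_1}$, which on homology are the identity of $\Z[\xi]\langle\sigma\rangle$. By Lemma \ref{lem:sphere},
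\[
1\cdot\sigma^{(k)}=\sigma^{(k)}\cdot1\quad\text{in }\pi_{2k}\widetilde\cM.
\]
Let $f$ be the image of $1$ under the bimodule map $\widetilde\cM\to\Map(\rX(K_0),\rX(K_1))$. The image of the equation above is $f\,\be^{(k)}\simeq\be^{(k)}f$.
\end{proof}

If the movie consists of Reidemeister moves, the induced maps are equivalences by Lemma \ref{lem:simple}. Since isotopic knots give isotopic long knots, this completes the proofs of Theorems \ref{thm:main} and \ref{thm:e}.

\begin{proof}[Proof of Corollary \ref{cor:slice}]
The reduced spectrum of the unknot is $\Sph$, concentrated in one weight, so every $\be^{(k)}$ vanishes on it. Choose a concordance of long knots from the unknot to $K$. Let $f$ and $g$ be the maps induced by this concordance and by its reverse. Theorem \ref{thm:natural} gives $\be^{(k)}f\simeq0$ and $g\,\be^{(k)}\simeq0$.

The degree of $gf$ is the invariant of a $2$-knot carrying one dot. By neck-cutting, twice this number is the invariant of the torus obtained by adding a trivial handle. The invariant of any knotted torus is $\pm2$, by Rasmussen \cite{Ra} and Tanaka \cite{Ta}. So $gf\simeq\pm\mathrm{id}$, and we change the sign of $g$ if necessary.
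\end{proof}

\end{document}
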